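# The critical temperature of the Kac–Ising model beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first correction to the mean-field critical temperature of the Ising model with interaction range $R\to\infty$, in every dimension $d\ge2$. We assume neither reflection positivity nor positive definiteness. For $d=2$ we prove $\beta_c=1+\log R/(\pi\sqrt{\det\Gamma})+O(R^{-2})$, where $\Gamma$ is the covariance of the interaction. The phase transition therefore lies in the $\Phi^4_2$ scaling window. For $d\ge3$ we prove $\beta_c=1+\sum_{n\ge2}J^{*n}(0)+O(R^{-3d/2})$. Outside these windows, the magnetization and the susceptibility follow Landau's asymptotics.

## 1. Introduction

### 1.1 Results

Fix $d\ge2$ and $\alpha\in(0,1)$. Let $R$ be a large integer, put $N=R^d$, and write $|x|$ for the sup norm. We consider even kernels $J:\mathbb Z^d\to[0,\infty)$ such that:

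- $J(0)=0$, $\sum_xJ(x)=1$, and $J(x)=0$ for $|x|>R$;
- $J\le 1/(\alpha N)$ everywhere, and $J\ge\alpha/N$ on some lattice cube $C_0$ of side at least $\alpha R$.

This includes every Kac potential $J(x)\propto\varphi(\gamma x)\mathbf 1_{x\ne0}$, where $R\asymp1/\gamma$ and $\varphi$ is an even, bounded, Riemann integrable probability density of compact support.

Write $J_{xy}=J(x-y)$. For finite $\Lambda$, the free Ising measure on $\{\pm1\}^\Lambda$ is
$$\mu_\Lambda(\sigma)\propto\exp\Big(\frac\beta2\sum_{x,y\in\Lambda}J_{xy}\sigma_x\sigma_y\Big).$$
Let $m^*(\beta)$ be the spontaneous magnetization and $\beta_c=\inf\{\beta:m^*(\beta)>0\}$. Let $\chi(\beta)=\sum_x\langle\sigma_0\sigma_x\rangle_\beta$, computed in the free infinite-volume state.

Let $S_z(x)$ be the total weight of self-avoiding walks from $0$ to $x$, with step weights $zJ$. Let $z_c$ be the radius of convergence of $\sum_xS_z(x)$.

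With $\Gamma=\sum_xJ(x)xx^{\mathsf T}$, define the shift $\Delta$ and the window $\omega$ by
$$\Delta=\frac{\log R}{\pi\sqrt{\det\Gamma}},\quad\omega=R^{-2}\quad(d=2);\qquad\quad \Delta=\sum_{n\ge2}J^{*n}(0),\quad\omega=R^{-3d/2}\quad(d\ge3).$$

**Theorem 1.** There are $C$ and $R_0$, depending only on $d$ and $\alpha$, such that for $R\ge R_0$,
$$1+\Delta-C\omega\ \le\ z_c\ \le\ \beta_c\ \le\ 1+\Delta+C\omega .$$

For example, the uniform kernel on $\{0<|x|\le R\}\subset\mathbb Z^2$ has
$$\beta_c=1+\frac3\pi\,\frac{\log R}{R^2}+O(R^{-2}).$$
For a Kac potential in $d\ge3$, the theorem gives $\beta_c-1\sim\gamma^d\sum_{n\ge2}\varphi^{*n}(0)$.

**Theorem 2.** Let $R\to\infty$, with $\beta-\beta_c\to0$ and $|\beta-\beta_c|/\omega\to\infty$. Then
$$m^*(\beta)\sim\sqrt{3(\beta-\beta_c)}\quad\text{if }\beta>\beta_c,\qquad\qquad \chi(\beta)\sim\frac1{\beta_c-\beta}\quad\text{if }\beta<\beta_c .$$

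For $d=2$ this is the whole range in which the Ginzburg criterion predicts Landau behaviour.

### 1.2 Previous results and what is new

**Lower bounds.** For Kac potentials in $d=2$, Cassandro, Marra and Presutti [5] proved $\beta_c>1+c\gamma^2\log\gamma^{-1}$ for every $c$ below a constant $c^\star$. For $d>4$, van der Hofstad and Sakai [15] proved $z_c=1+\Delta+O(R^{-2d})$, which bounds $\beta_c$ from below. They conjectured the corresponding leading-order asymptotics of $z_c$ in dimensions $2$, $3$ and $4$.

**Upper bounds.** Cassandro and Presutti [6] and Bovier and Zahradník [3] proved $\beta_c\to1$. The latter obtained $\beta_c\le1+\gamma^\kappa$ with an explicit $\kappa<1/7$. They noted that an upper bound corresponding to [5] was known only in a special reflection positive case [4]. For reflection positive kernels in $d\ge3$, the infrared bound [10] gives $\beta_c\le1+\Delta$, but Kac kernels are in general not reflection positive. For $d>4$, the bound $\beta_c=1+O(R^{-d})$ is known [21, 7], and [7] also gives the susceptibility asymptotics there.

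**Scaling limits.** Mourrat and Weber [20] ($d=2$) and Grazieschi, Matetski and Weber [11] ($d=3$) derived the dynamical $\Phi^4$ model on a torus, at a shifted temperature. These finite-volume results do not locate $\beta_c$. The logarithmic shift in $d=2$ is also predicted in the physics literature [19].

**What is new.** The main contribution is long-range order as soon as $\beta>1+\Delta+C\omega$. To our knowledge, without reflection positivity the order of $\beta_c-1$ was unknown for $d=2,3,4$, and its leading constant was unknown in every dimension. We also obtain the magnetization asymptotics and the $O(R^{-2})$ precision of the planar lower bound. Theorem 1 confirms the conjecture of [15] for self-avoiding walk in $d=2,3,4$.

We do not identify the coefficient of $R^{-2}$ for $d=2$. We do not expect the exponent $3d/2$ to be optimal.

### 1.3 Method

Jalowy, Lammers and Löwe [16] study a chain with a diverging number of mean-field blocks. Their key step is to separate a Gaussian field, whose covariance is a lattice Green function, from a convex quartic remainder. The decay of the Green function then controls the remainder despite the growing dimension.

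We use this separation near the critical point, where the remainder produces the shift $\Delta$. The Hubbard–Stratonovich transform in [16] needs a positive definite interaction. We replace it by a triangular factorization of the Green function. This gives an exact variational formula for the spins, which we analyse in the spirit of Barashkov and Gubinelli [2]. A finite-size criterion that uses only free boundary conditions then yields long-range order.

We use four standard facts.

- **(F1)** $\langle\sigma_0\sigma_x\rangle_\beta\le S_\beta(x)$ [8].
- **(F2)** $\chi(\beta)<\infty$ exactly when $\beta<\beta_c$, and then $\chi(\beta)\ge1/(\beta_c-\beta)$ (see [1, 7]). With (F1), this gives $z_c\le\beta_c$.
- **(F3)** Giving independent fair signs to the clusters of the free random-cluster measure with $q=2$ and $p_{xy}=1-e^{-2\beta J_{xy}}$ produces $\mu_\Lambda$. The infinite-volume free random-cluster measure is translation invariant, and its percolation probability is at most $m^*(\beta)$ [13].
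- **(F4)** The pressure is convex in the external field, with right derivative $m^*(\beta)$ at zero field [9].

### 1.4 Conventions

Constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, $\alpha$ and fixed exponents. We work along an arbitrary sequence of kernels and parameters $\tau$ with
$$R\to\infty,\qquad\tau\to0,\qquad\tau/\omega\to\infty. \tag{1}$$
Every $o(\cdot)$ refers to this sequence and is uniform in the boxes and measures below. Put
$$b=1-\tau,\qquad g=\sum_{n\ge1}b^nJ^{*n},\qquad V=g(0),\qquad U=\|g\|_\infty+\tau .$$

Define $j_*$ by $2^{j_*}\le\tau^{-1/2}<2^{j_*+1}$, and let $\xi=2^{j_*}R$. For $1\le j\le j_*$, the *$j$-blocks* are the cubes of the grid of mesh $2^jR$. The $0$-blocks are single sites. A box $\Lambda$ is *admissible* if it is a union of $j_*$-blocks.

Functions on $\Lambda$ are extended by zero. We write $\langle\cdot,\cdot\rangle$ for the inner product on $\mathbb R^\Lambda$ and $\bar u$ for the average of $u$ over $\Lambda$. On $\mathbb R^\Lambda$ let
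$$A=1-bJ,\qquad G=A^{-1},\qquad\rho_x=1+V-G_{xx}\ge0 .$$
Then $A\ge\tau$ as a quadratic form, and $0\le G_{xy}-\delta_{xy}\le g(x-y)$.

## 2. Random walk estimates

Put $q_n=N^{-1}n^{-d/2}$ and $|\nabla u|^2(x)=\sum_yJ_{xy}(u_x-u_y)^2$.

**Lemma 3.**

(a) $\|J^{*n}\|_\infty\lesssim q_n$. If $d=2$, then $J^{*n}(0)=(2\pi n\sqrt{\det\Gamma})^{-1}+O(N^{-1}n^{-2})$.

(b) If $B$ is a box with sides at most $rR$, where $r\ge1$, then
$$\frac1{|B|}\sum_{x,y\in B}(u_x-u_y)^2\lesssim r^2\sum_{x\in B}|\nabla u|^2(x).$$

*Proof.* (a) For $|h|\le\alpha R/2$, the cubes $C_0$ and $C_0+h$ share $\gtrsim N$ sites, so $J^{*2}(h)\gtrsim1/N$. Hence $1-\hat J(k)^2\gtrsim\min(1,R^2|k|^2)$ on $[-\pi,\pi]^d$. Parseval gives $\int\hat J^2\lesssim1/N$.

For $n\ge2$ and a small constant $c$, the region $|k|>c/R$ therefore contributes $O(N^{-1}e^{-c'n})$ to $\int|\hat J|^n$. On $|k|\le c/R$ we have
$$\hat J(k)^n=\exp\big(-\tfrac n2\,k\cdot\Gamma k+O(nR^4|k|^4)\big),$$
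and the eigenvalues of $\Gamma$ are comparable to $R^2$. Fourier inversion gives both claims.

(b) Let $|h|\le\alpha R/2$. Average the inequality $(u_x-u_{x+h})^2\le2(u_x-u_y)^2+2(u_y-u_{x+h})^2$ over $y\in(x+C_0)\cap(x+h+C_0)$. This gives
$$(u_x-u_{x+h})^2\lesssim|\nabla u|^2(x)+|\nabla u|^2(x+h).$$
Any $h\in B-B$ is a sum of $O(r)$ such steps, monotone in each coordinate. The resulting path between two points of $B$ stays in $B$. By Cauchy–Schwarz,
$$\sum_{x:\ x,\,x+h\in B}(u_x-u_{x+h})^2\lesssim r^2\sum_B|\nabla u|^2.$$
Sum over the at most $2^d|B|$ values of $h$. ∎

**Lemma 4.** Under (1), the following hold uniformly in admissible $\Lambda$.

(a) $V=\Delta+o(\tau)$.

(b) $U^3+\sum g^4=o(\tau^2)$ and $\|g\|_\infty^2+\sum g^3=o(\tau)$.

(c) $\big(\tau^2+\overline{\rho^2}\big)\big(V+\sum g^2\big)=o(\tau^2)$.

(d) There are $\varepsilon_0,\dots,\varepsilon_{j_*}$ with $\sum_j(2^j\varepsilon_j)^{1/2}=o(\tau^{1/4})$ such that, for every $j$-block $B\subset\Lambda$ and every $x$,
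$$\frac1{|B|}\sum_{y\in B}g(x-y)^2\le\varepsilon_j^2,\qquad\frac1{|B|}\sum_{y\in B}\rho_y\le\varepsilon_j .$$

*Proof.* Recall that $\omega=N^{-1}$ for $d=2$ and $\omega=N^{-3/2}$ for $d\ge3$.

(a) For $d\ge3$,
$$|V-\Delta|\lesssim\sum_nq_n\min(1,n\tau)\lesssim N^{-1}\sqrt\tau=o(\tau).$$
For $d=2$, Lemma 3 gives $\Delta=\sum_{n\le N}J^{*n}(0)+O(1/N)$. Therefore
$$|V-\Delta|\lesssim\frac1N\Big(1+\sum_{n\le N}\frac{\min(1,n\tau)}n+\sum_{n>N}\frac{b^n}n\Big)\lesssim\frac{\log(N\tau)}N=o(\tau).$$

(b) Minkowski's inequality gives $\|g\|_{\ell^p}\lesssim\sum_nb^nq_n^{1-1/p}$. Up to constants, we obtain the following upper bounds, which imply (b).

| | $\sup g$ | $\sum g^2$ | $\sum g^3$ | $\sum g^4$ |
|---|---|---|---|---|
| $d=2$ | $N^{-1}\log(1/\tau)$ | $N^{-1}\tau^{-1}$ | $N^{-2}\tau^{-1}$ | $N^{-3}\tau^{-1}$ |
| $d\ge3$ | $N^{-1}$ | $N^{-1}\tau^{-1/2}$ | $N^{-2}\log^3N$ | $N^{-3}$ |

(d) Take $\varepsilon_j=C\sum_nb^nq_n\min(1,2^{-j}\sqrt n)$. The root mean square of $J^{*n}$ over a translate of a $j$-block $B$ is
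$$\lesssim\min\big(q_n,(q_n/|B|)^{1/2}\big)\le q_n\min(1,2^{-j}\sqrt n).$$
Summing over $n$ proves the bound on $g$.

Next write $\rho_x=\sum_nb^n\rho^{(n)}_x$. Here $\rho_x^{(n)}$ is the probability that the $J$-walk from $x$ is back at $x$ at time $n$, having left $\Lambda$. Such a loop, or its reversal, leaves $\Lambda$ by time $\lfloor n/2\rfloor$. The Markov property and Doob's inequality give
$$\rho_x^{(n)}\lesssim q_n\min\big(1,\,nR^2/\operatorname{dist}(x,\Lambda^c)^2\big).$$
A cube of side $s$ in $\Lambda$ has at most $2ds^{d-1}$ sites at any given distance from $\Lambda^c$. So the average of $\rho^{(n)}$ over a $j$-block is $\lesssim q_n\min(1,2^{-j}\sqrt n)$. This proves the bound on $\rho$.

For $d=2$ we have $\varepsilon_j\lesssim N^{-1}(1+j_*-j)$, so $\sum_j(2^j\varepsilon_j)^{1/2}\lesssim\tau^{1/4}(N\tau)^{-1/2}$. For $d\ge3$ we have $\varepsilon_j\lesssim N^{-1}(1+j)2^{-j}$, so the sum is $\lesssim N^{-1/2}\log^{3/2}N$. Both are $o(\tau^{1/4})$.

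(c) The bounds just proved show that the mean square of $\rho^{(n)}$ over $\Lambda$ is $\lesssim q_n^2\sqrt{n\tau}$. By Minkowski's inequality, $\overline{\rho^2}\lesssim N^{-2}$ for $d=2$ and $\overline{\rho^2}\lesssim N^{-2}\sqrt\tau$ for $d\ge3$. Combine this with the table. ∎

## 3. The high-temperature side

The proof combines loop erasure with a continuity argument of the kind used in the lace expansion.

**Proposition 5.** Under (1), eventually $z_c>b(1+V)$, and $\sum_xS_{b(1+V)}(x)\le(1+o(1))/\tau$.

*Proof.* Give paths the step weights $bJ$. By [18, Chapter 9], the total weight of the paths with loop erasure $\pi=(\pi_0,\dots,\pi_n)$ is the weight of $\pi$ times $\prod_{j=0}^nL_j$. Here $L_j\ge1$ is the weight of the closed paths at $\pi_j$ that avoid $\pi_0,\dots,\pi_{j-1}$.

Put $Q_j=\sum_{i<j}g(\pi_i-\pi_j)^2$. A union bound gives
$$L_j\ge\max(1,\,1+V-Q_j)\ge(1+V)e^{-Q_j}.$$
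Use this for $j\ge1$, and then use $e^{-Q}\ge1-Q$ with $Q=\sum_jQ_j$. In the term of $Q$ indexed by $i<j$, cut the walk at times $i$ and $j$. For $z<z_c$ with $z\le b(1+V)$, we obtain
$$S_z\le\delta_0+g+S_z*(g^2S_z)*S_z. \tag{2}$$

Let $X=\sum_xS_z(x)$, $\Pi=\|g^2*S_z\|_\infty$ and $s=\|g\|_\infty^2+\sum g^3$. Summing (2), and separately convolving (2) with $g^2$, gives
$$X\le\tau^{-1}+X^2\Pi,\qquad\Pi\le s+X\Pi^2 .$$
Thus $y=X\Pi$ satisfies $y(1-y)^2\le s/\tau=o(1)$ whenever $y\le1$. In particular $y\neq1/2$.

The function $y(z)$ is continuous on $[0,z_c)$, and $y(0)=o(1)$. So $y$ stays below $1/2$ in the stated range of $z$, and hence $y\le4s/\tau$ there. It follows that $X\le(1+o(1))/\tau$ uniformly in that range. By submultiplicativity, $X\to\infty$ as $z\uparrow z_c$. Therefore $z_c>b(1+V)$. ∎

## 4. The Landau functional

Put $m_0=\sqrt{3\tau}$. For $v\in\mathbb R^\Lambda$, define
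$$\Psi(v)=\frac1{|\Lambda|}\Big[\frac12\langle v,(1-J)v\rangle+\frac1{12}\sum_{x\in\Lambda}(v_x^2-m_0^2)^2\Big]\ \ge0 .$$
Since $\Psi(|v|)\le\Psi(v)$, there is a minimizer $f\ge0$. It satisfies
$$Jf=(1-\tau+f^2/3)f\quad\text{on }\Lambda. \tag{3}$$
Evaluating (3) at a maximum of $f$ gives $f\le m_0$. Also $\min\Psi\le\Psi(0)\le\tau^2$.

**Lemma 6.** Let $L$ exceed a sufficiently large constant, and let the box $\Lambda$ have sides between $L\xi$ and $2L\xi$. Then $\min\Psi\lesssim\tau^2/L$. Moreover,
$$\Psi(v)\le\min\Psi+L^{-3}\tau^2\quad\Longrightarrow\quad\big||\bar v|-m_0\big|\lesssim L^{-1/2}m_0 .$$

*Proof.* Let $t_x=\min(1,\operatorname{dist}(x,\Lambda^c)/\xi)$. Then $t=1$ at all but $O(|\Lambda|/L)$ sites of $\Lambda$, and
$$\langle t,(1-J)t\rangle=\tfrac12\sum_{\mathbb Z^d}|\nabla t|^2\lesssim\tau|\Lambda|/L .$$
Hence $\min\Psi\le\Psi(m_0t)\lesssim\tau^2/L$.

*Step 1: a lower bound on $f$.* The same test function gives an integer constant $L_0$ such that $J$, restricted to a cube of side $L_0\xi$, has top eigenvalue $\lambda\ge1-\tau/2$. Choose a corresponding eigenvector $\psi\ge0$ whose support $S$ is connected through edges with $J>0$. Normalize it by $\max\psi=\psi(x_0)=1$. Translate the cube to any position inside $\Lambda$.

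Suppose that $f$ vanishes somewhere on $S$. By (3), both $f$ and $Jf$ then vanish on all of $S$. Since $1-\lambda-\tau<0$, adding a small multiple of $\psi$ to $f$ would lower $\Psi$. So $f>0$ on $S$.

Let $x\in S$ minimize $f/\psi$. Then $Jf(x)\ge\lambda f_x$, and (3) gives $f_x^2\ge3\tau/2$. Also $f(x_0)\ge f_x/\psi_x\ge f_x$. Varying the translation shows that
$$f_x\ge\sqrt\tau\quad\text{whenever }\operatorname{dist}(x,\Lambda^c)>L_0\xi. \tag{4}$$

*Step 2: comparison with $f$.* By (3), no edge joins $\Lambda_+=\{f>0\}$ to the rest of $\Lambda$. So $\Psi$ splits into two parts, each minimized by $f$. On $\Lambda_+$ write $v=sf$, as in [17]. By (3), the contribution of $\Lambda_+$ to $|\Lambda|(\Psi(v)-\Psi(f))$ is exactly
$$\frac14\sum_{x,y\in\Lambda_+}J_{xy}f_xf_y(s_x-s_y)^2+\frac1{12}\sum_{\Lambda_+}(v^2-f^2)^2 .$$

Let $\Lambda^\circ=\{x:\operatorname{dist}(x,\Lambda^c)>(L_0+1)\xi\}$. The hypothesis and (4) give $\sum_{\Lambda^\circ}|\nabla s|^2\le4L^{-3}\tau|\Lambda|$. Let $s^\circ$ be the mean of $s$ on $\Lambda^\circ$, and let $\|\cdot\|$ denote the root mean square there. Lemma 3(b) yields $\|s-s^\circ\|\lesssim L^{-1/2}$. Hence
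$$\|v-s^\circ f\|\lesssim L^{-1/2}m_0 .$$

We have $(u^2-m_0^2)^2\ge m_0^2(|u|-m_0)^2$ for real $u$. So both $|v|$ and $f$ are within $O(L^{-1/2}m_0)$ of $m_0$ in root mean square on $\Lambda$. Comparing $\|v\|$ with $\|s^\circ f\|$ gives $|s^\circ|=1+O(L^{-1/2})$. Thus $\|v-\operatorname{sgn}(s^\circ)m_0\|\lesssim L^{-1/2}m_0$.

Finally, $|\Lambda\setminus\Lambda^\circ|\lesssim|\Lambda|/L$. By Cauchy–Schwarz, these sites contribute $O(L^{-1/2}m_0)$ to $\bar v$. ∎

## 5. Expansion of the free energy

Let $\Lambda$ be admissible, and set
$$\theta=1+V+2\tau,\qquad\beta=b\theta=1+\Delta+\tau+o(\tau). \tag{5}$$
For a probability measure $\nu$ on $\{\pm1\}^\Lambda$ with expectation $E$, let
$$F(\nu)=\operatorname{Ent}(\nu\mid\text{uniform})-\tfrac\beta2E\langle\sigma,J\sigma\rangle ,$$
where $\operatorname{Ent}$ is relative entropy. The Gibbs measure $\mu_\Lambda$ minimizes $F$.

### 5.1 An exact formula

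Order $\mathbb Z^d$ lexicographically, and give paths the step weights $bJ$.

For $x>y$, let $K_{xy}$ be the weight of the paths in $\Lambda$ from $x$ to $y$ whose vertices, except the last, are all greater than $y$. Put $K_{xy}=0$ for $x\le y$. Let $D_y\in[1,1+V]$ be the weight of the closed paths at $y$ in $\Lambda$ whose vertices are all at least $y$, and let $D=\operatorname{diag}(D_y)$.

Cutting a path at its first and last visits to its smallest vertex gives
$$G=(1+K)\,D\,(1+K)^{\mathsf T}. \tag{6}$$
All entries here are nonnegative, so
$$0\le c_{xy}:=(KK^{\mathsf T})_{xy}\le g(x-y). \tag{7}$$
Write $c_x=c_{xx}$. As $\Lambda\uparrow\mathbb Z^d$, the kernel $K$ increases to a translation invariant kernel, whose rows have squared $\ell^2$ norm at most $V$ by (7). By translation invariance the same holds for its columns. Hence, in every $\Lambda$,
$$K_{xy}\le U,\qquad\sum_yK_{xy}^2\le U,\qquad\sum_xK_{xy}^2\le U. \tag{8}$$

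Reveal the spins in order, and define
$$m_x=E[\sigma_x\mid\sigma_y,\ y<x],\qquad\eta=\sigma-m,\qquad Y=K\eta,\qquad v=m-Y .$$
The $\eta_x$ are martingale differences, bounded by $2$, with conditional variances $1-m_x^2$. The fields $m$, $Y$, $v$ and $u=(1+K)^{-1}v$ are predictable, and
$$\sigma=(1+K)\eta+v=(1+K)(\eta+u). \tag{9}$$
By (6) and (9),
$$E\langle\sigma,A\sigma\rangle=\sum_xD_x^{-1}E(\eta_x+u_x)^2=\sum_xD_x^{-1}(1-Em_x^2)+E\langle v,Av\rangle .$$

By the chain rule, the relative entropy is $\sum_xEH(m_x)$, where
$$H(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}=\frac{m^2}2+\frac{m^4}{12}+H_6(m),\qquad0\le H_6(m)\le m^6 .$$
Since $\beta J=\theta(1-A)$ and $\langle\sigma,\sigma\rangle=|\Lambda|$, we obtain
$$F(\nu)=\text{const}+\frac\theta2E\langle v,Av\rangle+\sum_xE\Big[\frac{m_x^4}{12}-\frac{a_x+c_x}2\,m_x^2+H_6(m_x)\Big]. \tag{10}$$
Here $a_x=\theta/D_x-1-c_x$, and the constant does not depend on $\nu$.

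By (6), $G_{xx}=D_x+c_x+O(U^2)$. Also $\theta/D_x=\theta+1-D_x+O(U^2)$. Therefore
$$a_x=2\tau+\rho_x+O(U^2). \tag{11}$$

### 5.2 Reduction to the Landau functional

Let $\mathbb E$ average over both $\sigma\sim\nu$ and a uniform site $x\in\Lambda$. Let $\|\cdot\|_p$ be the corresponding norms.

**Proposition 7.** There is a constant $\kappa_\Lambda$ such that, uniformly in admissible $\Lambda$ and in $\nu$,
$$\Big|\frac{F(\nu)}{|\Lambda|}-\kappa_\Lambda-E\Psi(v)-\mathbb EH_6(m)\Big|\le o(1)\,\big(\tau^2+E\Psi(v)\big).$$

*Proof.* Put $\|v\|_A^2=E\langle v,Av\rangle/|\Lambda|$ and $M=1+\tau^{-2}E\Psi(v)$. Since $A=\tau+b(1-J)$, the definition of $\Psi$ gives
$$\|v\|_A\lesssim\tau M^{1/2},\qquad\|v\|_4\lesssim\tau^{1/2}M^{1/4}. \tag{12}$$
We must bound all errors by $o(\tau^2)M$.

*Step 1: algebra.* At a site $x$, let $e_k$ and $p_k$ be the elementary symmetric polynomials and the power sums of the variables $(K_{xy}\eta_y)_y$. Then $e_1=Y$, and $Ee_k=0$ by the martingale property. Newton's identities read
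$$Y^2=2e_2+p_2,\qquad Y^3=6e_3+3p_2Y-2p_3,$$
$$Y^4=24e_4+6p_2Y^2-3p_2^2-8p_3Y+6p_4 .$$
Since $m=Y+v$, they give $m^2=2e_2+p_2+2e_1v+v^2$ and
$$\frac{m^4}{12}=2e_4+2e_3v+e_2v^2+\frac{e_1v^3}3+\frac{v^4}{12}+\frac{p_2m^2}2-\frac{p_2^2}4-\frac{2p_3m}3+\frac{p_4}2 .$$
Drop the subscript $x$ and put $r=p_2-c$. Then
$$\frac{m^4}{12}-\frac{a+c}2m^2=\Big(\frac{v^4}{12}-\tau v^2\Big)-\Big(\frac{c^2}4+\frac{ac}2\Big)+(2e_4-ae_2)+T_1+T_2+T_3, \tag{13}$$
where
$$T_1=\tfrac12r(m^2-a-c)-\tfrac14r^2-\tfrac23p_3m+\tfrac12p_4-\tfrac12(a-2\tau-\rho)v^2,$$
$$T_2=(2e_3-ae_1)v,\qquad T_3=(e_2-\tfrac12\rho)v^2+\tfrac13e_1v^3 .$$

The second bracket in (13) is deterministic, and the third has mean zero. For the first bracket, $\theta=1+O(U)$ and $b=1-\tau$ give
$$\frac\theta2\|v\|_A^2+\mathbb E\Big[\frac{v^4}{12}-\tau v^2\Big]=E\Psi(v)-\frac{3\tau^2}4+O(U)\|v\|_A^2 .$$
By (10) and (12), it remains to show that $\mathbb ET_i=o(\tau^2)M$ for $i=1,2,3$.

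*Step 2: a moment bound.* For predictable $h_y$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
$$\Big\|\sum_yh_y\eta_y\Big\|_{L^p(\nu)}^2\lesssim\sum_y\|h_y\|_{L^p(\nu)}^2 .$$
Iterate this $k$ times. For deterministic real weights $w_x$, the result is
$$\Big\|\sum_xw_xe_k(x)\Big\|^2_{L^p(\nu)}\lesssim\sum_{y_1,\dots,y_k}\Big(\sum_xw_x\prod_{i=1}^kK_{xy_i}\Big)^2=\sum_{x,y}w_xw_y\,c_{xy}^k. \tag{14}$$
In particular, $\|Y\|_p\lesssim U^{1/2}$ for every fixed $p$.

*Step 3: the term $T_1$.* Let $W=U+\|v\|_4^2$, so that $\|m\|_4^2\lesssim W$. From $\sigma_y^2=1$ we get $\eta_y^2-1=-m_y^2-2m_y\eta_y$. Hence
$$r_x=-\sum_yK_{xy}^2m_y^2-2\sum_yK_{xy}^2m_y\eta_y .$$
Apply the Schur test to the first sum and martingale orthogonality to the second. With (8), this gives
$$\|r\|_2\lesssim U\|m\|_4^2+U^{3/2}\|m\|_2\lesssim UW .$$
In the same way, $\eta_y^3=\eta_y+O(|m_y|)$ gives
$$\|p_3\|_2\lesssim U^{5/2}+U^2\|m\|_2\lesssim U^2W^{1/2}.$$
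Also $p_4\lesssim U^3$ and $|a|+c\lesssim U$. Using (11), (12) and Lemma 4(b),
$$\mathbb E|T_1|\lesssim UW^2\lesssim U^3+U\|v\|_4^4=o(\tau^2)M .$$

*Step 4: the term $T_2$.* Let $h=2e_3-ae_1$. Apply (14) to each coordinate of $G^{1/2}e_3$ and of $G^{1/2}(ae_1)$. Together with (7), this gives
$$\frac{E\langle h,Gh\rangle}{|\Lambda|}\lesssim\frac1{|\Lambda|}\sum_{x,y}G_{xy}\big(c_{xy}^3+|a_xa_y|c_{xy}\big)\le V^3+\sum g^4+\overline{a^2}\,\Big(V+\sum g^2\Big).$$
This is $o(\tau^2)$ by (11) and Lemma 4(b),(c). Now $|\langle h,v\rangle|\le\langle h,Gh\rangle^{1/2}\langle v,Av\rangle^{1/2}$, so $\mathbb ET_2=o(\tau^2)M$.

*Step 5: the term $T_3$.* Let $P_j$ denote averaging over $j$-blocks, and put $P_{j_*+1}=0$. By (7), (14) and Lemma 4(d),
$$\|P_j(e_2-\rho/2)\|_4\lesssim\varepsilon_j,\qquad\|P_je_1\|_8\lesssim\varepsilon_j^{1/2}.$$
For any random field $h$, telescoping gives
$$\mathbb E[hv^k]=\sum_{j=0}^{j_*}\mathbb E\big[(P_jh)\,(v^k-P_{j+1}v^k)\big].$$

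For $j<j_*$, let $v'$ be the value of $v$ at a freshly sampled uniform site of the $(j+1)$-block containing $x$. For $j=j_*$, let $v'=0$. The $j$th term equals $\mathbb E[(P_jh)(v^k-v'^k)]$.

We have $\|v'\|_4\le\|v\|_4$ and $\|v-v'\|_2\lesssim2^j\|v\|_A$. The latter follows from Lemma 3(b) if $j<j_*$, and from $A\ge\tau$ if $j=j_*$. Interpolation gives
$$\|v-v'\|_{8/3}\lesssim\big(2^j\|v\|_A\|v\|_4\big)^{1/2}.$$
Use Hölder's inequality with exponents $(4,2,4)$ for $k=2$, and $(8,\frac83,2)$ for $k=3$. This gives
$$|\mathbb ET_3|\lesssim\|v\|_A\|v\|_4\sum_j2^j\varepsilon_j+\|v\|_A^{1/2}\|v\|_4^{5/2}\sum_j(2^j\varepsilon_j)^{1/2}.$$
By Lemma 4(d), the two sums are $o(\tau^{1/2})$ and $o(\tau^{1/4})$. By (12), their prefactors are $O(\tau^{3/2}M)$ and $O(\tau^{7/4}M)$. Thus $\mathbb ET_3=o(\tau^2)M$. ∎

**Corollary 8.** Uniformly in admissible $\Lambda$ and in $\nu$,
$$\frac{F(\nu)-F(\mu_\Lambda)}{|\Lambda|}\ge(1-o(1))\,E\Psi(v)-\min\Psi-o(\tau^2).$$

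*Proof.* Let $f$ be the minimizer from Section 4. Define a measure $\nu_f$ recursively, by taking $m_x$ to be the point of $[-1,1]$ nearest to $Y_x+f_x$. This is possible because $Y_x$ depends only on earlier spins.

Eventually $0\le f\le m_0\le1/2$. So under $\nu_f$,
$$|v_x-f_x|\le|Y_x|\mathbf 1_{\{|Y_x|>1/2\}}\le32Y_x^6 .$$
By (14), $\|v-f\|_4\lesssim U^3$ and $\mathbb Em^6\lesssim U^3$. Hence $E\Psi(v)=\min\Psi+O(U^3)$ under $\nu_f$. Proposition 7 now gives
$$F(\mu_\Lambda)/|\Lambda|\le F(\nu_f)/|\Lambda|\le\kappa_\Lambda+\min\Psi+o(\tau^2).$$
Subtract this from the lower bound of Proposition 7 for $\nu$, using $H_6\ge0$. ∎

## 6. A finite-size criterion with free boundary conditions

For $z\in\mathbb Z^2\times\{0\}^{d-2}$ and an integer $\ell\ge1$, put $Q_z=\ell z+\{0,\dots,\ell-1\}^d$.

**Proposition 9.** For every $\epsilon\in(0,1/4]$ there is $\delta>0$, depending only on $\epsilon$, with the following property. Suppose that for some $\ell$ and some $m>0$,
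$$\mu_\Lambda\big(\,\big||\bar\sigma|-m\big|>\epsilon m\big)\le\delta \tag{15}$$
whenever $\Lambda=Q_z$, or $\Lambda=Q_z\cup Q_{z'}$ with $z,z'$ nearest neighbours. Then $m^*(\beta)\ge(1-\epsilon)^2m$.

*Proof.* Put $n_0=m\ell^d$ and $\Sigma=\sum_\Lambda\sigma_x$. Call a value of $\Sigma$ *typical* if it lies outside the event in (15). Given the random-cluster configuration, $\Sigma$ is the sum of the cluster sizes with independent fair signs.

By Markov's inequality, with probability at least $1-4\delta$ the conditional probability of an atypical value is less than $1/4$. Call such a configuration *regular*.

*Step 1: a regular configuration in $Q_z$ has a cluster of size at least $(1-\epsilon)n_0$.* Typical values satisfy $\cos(\pi\Sigma/n_0)\le-1/\sqrt2$. Therefore
$$\prod_{\text{clusters }\mathcal C}\cos(\pi|\mathcal C|/n_0)=E[\cos(\pi\Sigma/n_0)\mid\text{clusters}]\le\frac14-\frac3{4\sqrt2}<0 .$$
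So some cluster $\mathcal C$ has $|\mathcal C|>n_0/2$.

By regularity, for some choice of the other signs, both signs of $\mathcal C$ give typical values. These values differ by $2|\mathcal C|>n_0$, so one is near $n_0$ and the other is near $-n_0$. Hence $|\mathcal C|\ge(1-\epsilon)n_0$.

*Step 2: a regular configuration in $Q_z\cup Q_{z'}$ has at most one cluster of size greater than $n_0/2$.* Suppose there are two. By regularity, for some choice of the other signs, all four resulting values of $\Sigma$ are typical. Three of them are pairwise more than $n_0$ apart. But the typical values lie in two intervals, each of length $4\epsilon n_0\le n_0$. This is a contradiction.

*Step 3: coupling.* We use the monotone coupling from the past of [12, 14]. Give each edge $e$ an independent Poisson clock on $(-\infty,0]$, with independent uniform marks in $[0,1]$.

In a finite set $\Lambda$, update an edge $e\subset\Lambda$ whenever its clock rings. If its endpoints are connected in $\Lambda$ without $e$, it becomes open exactly when the mark is at most $p_e$. Otherwise the threshold is $p_e/(2-p_e)$. This rule is increasing and preserves the free random-cluster measure.

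Almost surely there is a past time interval in which every edge of $\Lambda$ rings and every mark exceeds the corresponding $p_e$. That interval erases the initial condition. The configuration $\mathcal H_\Lambda$ at time $0$ is therefore well defined, and it has three properties:

- it has the free random-cluster law on $\Lambda$;
- it depends only on the clocks and marks of edges inside $\Lambda$;
- $\mathcal H_\Lambda\subset\mathcal H_{\Lambda'}$ whenever $\Lambda\subset\Lambda'$.

The union $\mathcal H=\bigcup_\Lambda\mathcal H_\Lambda$ has the infinite-volume free law.

*Step 4: percolation.* Call an edge $zz'$ of $\mathbb Z^2$ *good* if $\mathcal H_{Q_z}$, $\mathcal H_{Q_{z'}}$ and $\mathcal H_{Q_z\cup Q_{z'}}$ are all regular. By Steps 1 and 2, the largest clusters of $\mathcal H_{Q_z}$ and $\mathcal H_{Q_{z'}}$ are then connected in $\mathcal H$.

An edge fails to be good with probability at most $12\delta$. These events are independent for pairwise vertex-disjoint edges, and any $n$ edges of $\mathbb Z^2$ contain at least $n/4$ such edges. By the Peierls argument, the good cluster of the origin is finite with probability at most
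$$\sum_{n\ge4}n3^n(12\delta)^{n/4},$$
which is at most $\epsilon$ for small $\delta$.

So the expected number of sites of $Q_0$ in infinite clusters of $\mathcal H$ is at least $(1-\epsilon)^2m\ell^d$. Now apply (F3). ∎

## 7. Proofs of the theorems

**Proposition 10.** Under (1) and (5), $m^*(\beta)\sim\sqrt{3\tau}$.

*Proof. Lower bound.* Fix $\epsilon\in(0,1/4]$. Choose an integer $L$ so large that the conclusion of Lemma 6 gives $||\bar v|-m_0|\le\epsilon m_0/2$. Take $\ell=L\xi$, and let $\Lambda$ be one of the boxes in Proposition 9.

Corollary 8 with $\nu=\mu_\Lambda$ gives $E[\Psi(v)-\min\Psi]=o(\tau^2)$. By Markov's inequality and Lemma 6, $||\bar v|-m_0|\le\epsilon m_0/2$ with probability $1-o(1)$.

By (9), martingale orthogonality and (6),
$$E(\bar\sigma-\bar v)^2\le\frac{\langle\mathbf 1,G\mathbf 1\rangle}{|\Lambda|^2}\le\frac1{\tau|\Lambda|}=o(\tau).$$
The last step holds because $\tau^2|\Lambda|\gtrsim N\tau^{2-d/2}\to\infty$. So (15) eventually holds with $m=m_0$. Proposition 9 gives $m^*(\beta)\ge(1-\epsilon)^2m_0$.

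*Upper bound.* For $h>0$, let $\nu$ be $\mu_\Lambda$ tilted by $\exp(h\sum_x\sigma_x)$, and let $Z_h$ be the partition function in this field. By (9), $E\bar\sigma=E\bar v$. Corollary 8 gives
$$\frac1{|\Lambda|}\log\frac{Z_h}{Z_0}=hE\bar v-\frac{F(\nu)-F(\mu_\Lambda)}{|\Lambda|}\le E\big[h\bar v-\tfrac12\Psi(v)\big]+\min\Psi+o(\tau^2).$$
For real $u$,
$$hu-\tfrac1{24}(u^2-m_0^2)^2\le h|u|-\tfrac1{24}m_0^2(|u|-m_0)^2\le hm_0+2h^2/\tau .$$

Let $\Lambda\uparrow\mathbb Z^d$ through admissible cubes, with $J$ and $\tau$ fixed. Then $\min\Psi\to0$ by Lemma 6. Fact (F4) yields
$$m^*(\beta)\le m_0+2h/\tau+o(\tau^2)/h .$$
Take $h=\epsilon\tau^{3/2}$. Since $\epsilon$ is arbitrary, the proposition follows. ∎

**Proof of Theorem 1.** By (F1), (F2), Lemma 4(a) and Propositions 5 and 10, every sequence satisfying (1) obeys
$$1+\Delta-\tau+o(\tau)\le z_c\le\beta_c\le1+\Delta+\tau+o(\tau). \tag{16}$$
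Suppose the theorem fails. Then there is a sequence of kernels with $R\to\infty$ along which $t=\max(\beta_c-1-\Delta,\ 1+\Delta-z_c)$ satisfies $t/\omega\to\infty$. The choice $\tau=\min(t/2,\sqrt\omega)$ satisfies (1) and contradicts (16). ∎

**Proof of Theorem 2.** Put $t=|\beta-\beta_c|$. The functions $\tau\mapsto b(1+V)$ and $\tau\mapsto b(1+V+2\tau)$ are continuous. By Theorem 1 and Lemma 4(a), under (1) they equal $\beta_c-\tau+o(\tau)$ and $\beta_c+\tau+o(\tau)$ respectively.

By the intermediate value theorem, the first function (if $\beta<\beta_c$) or the second (if $\beta>\beta_c$) takes the value $\beta$ at some $\tau\in[t/2,2t]$. This $\tau$ satisfies (1), so $\tau\sim t$.

If $\beta>\beta_c$, apply Proposition 10. If $\beta<\beta_c$, then (F2), (F1) and Proposition 5 give $1/t\le\chi(\beta)\le(1+o(1))/t$. ∎
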